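\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[unicode=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\valring}{\mathcal{O}}
\newcommand{\maxid}{\mathcal{M}}
\newcommand{\Lx}{\mathcal{L}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\hj}{{\hat\jmath}}

\begin{document}

\title[Existence of t-stratifications]{A short proof of the existence of non-Archimedean Whitney stratifications}
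\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Halupczok's theorem that definable sets in Henselian valued fields of equi-characteristic $0$ admit t-stratifications. The theorem is obtained in its original generality: the strata are definable without new parameters, and the straightening maps are definable in the given language. The proof treats one ball at a time, and it uses the Jacobian property only for functions of one variable.
\end{abstract}

\maketitle

\section{Introduction}

A Whitney stratification shows that a set looks like a product near each point of a stratum. In a valued field one can ask for more, namely that the set look like a product on \emph{every} ball avoiding the strata of smaller dimension. Halupczok \cite{Hal} made this precise with his t-stratifications and proved that they exist. From this he deduced the existence of classical Whitney stratifications and, for large $p$, a description of $p$-adic definable sets up to isometry. The purpose of this article is to give a simpler proof of the existence theorem.

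Let $K$ be a Henselian valued field of equi-characteristic $0$, in a language satisfying Hypothesis~\ref{hyp}; the pure valued field language is an example. We write the valuation multiplicatively and give $K^n$ the maximum norm. A \emph{risometry} is a bijection $\phi$ with
\[
|\phi(y')-\phi(y)-(y'-y)|<|y'-y|\qquad\text{for }y\ne y'.
\]
Finitely many sets are \emph{$d$-translatable} on a ball $B$ if one definable risometry of $B$ makes all of them invariant, within $B$, under translation along one $d$-dimensional vector space. For sets, the theorem reads as follows.

\begin{thm}[Halupczok]\label{thm:intro}
Let $X\subseteq K^n$ be $\emptyset$-definable. Then $K^n$ has a partition into $\emptyset$-definable sets $S_0,\dots,S_n$ such that each $S_d$ is empty or of dimension $d$, and $(S_d,\dots,S_n,X)$ is $d$-translatable on every ball contained in $S_d\cup\dots\cup S_n$.
\end{thm}

The full version, \cite[Theorem~4.12]{Hal}, replaces $X$ by a definable map to the leading term sorts $\RV\eq$. We prove it as Theorem~\ref{thm:main}.

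\medskip

The proof rests on two statements. Call a set \emph{homogeneous} if no set definable with parameters from $\RV$ separates two of its points.
\begin{itemize}
\item After a permutation of the coordinates, every ball is a product $P\times E$, where $P$ is homogeneous and some $\RV$-definable map sends $P$ into $E$ (Proposition~\ref{prop:graph}).
\item Over a homogeneous base, a definable family is trivial by risometries. These move the points near the origin of the fiber by less than the base point moves (Proposition~\ref{prop:triv}).
\end{itemize}
Together they give $e$-translatability on $P\times E$, where $e=\dim P$. So for each $d$, a ball either has $d$-translatability or meets a $\emptyset$-definable set of dimension less than $d$. By compactness finitely many such sets suffice, and the strata are assembled from them.

\begin{ex}
The curve $xy=1$ is smooth, but it is not $1$-translatable on the closed unit ball of $K^2$; see \cite[Example~1.2]{Hal}. Our proof does not have to detect this. That ball contains a $\emptyset$-definable point, so it has $e=0$ and nothing is claimed about it. On a ball containing no point algebraic over $\emptyset$, on the other hand, \emph{every} $\emptyset$-definable set is $1$-translatable.
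\end{ex}

To my knowledge, the proof in \cite{Hal} has so far been the only one. Garc\'ia Ram\'irez \cite{Gar} and Cluckers, Halupczok and Rideau-Kikuchi \cite{CHR} obtain t-stratifications in further classes of valued fields by verifying the hypotheses of that theorem, and the stratifications of \cite{BH} and \cite{CH} build on it. The original argument uses a definable Banach fixed point theorem, a calculus of translatability spaces, the first order definability of being a t-stratification, a decomposition into sub-affine pieces, and lemmas which merge the translatability of different pieces. It ends with three nested inductions, in which the one-dimensional stratum needs its own treatment. None of these steps occurs below. The original argument also assumes the Jacobian property in up to $n-1$ variables, whose verification for analytic structures in \cite[Section~5]{Hal} in turn uses t-stratifications. We need that property in one variable only.

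Several ideas are borrowed. The closest precursor of Proposition~\ref{prop:triv} is \cite[Proposition~3.19]{Hal}. From there I take the families of risometries compatible with composition, the cutting of a fiber into the maximal balls avoiding a finite set, and the use of barycenters. The difference is that our fibers are not assumed to be stratified, and that the bound on the displacement is proved along the way instead of being derived from a translatability assumption. Both statements are analogues of Hardt's triviality theorem \cite{Har}. Lemma~\ref{lem:fin} and the construction of the strata from the top down are also from \cite{Hal}. The facts in Subsection~\ref{subsect:first} are of a kind familiar from \cite{CL} and \cite{CHR}, and homogeneous balls are akin to the transitive balls of \cite{HK}. Choosing a projection by the largest partial derivative, as in Proposition~\ref{prop:graph}, is the usual way to obtain Lipschitz cells; see e.g.\ \cite{CCL}. The proof does not rely on any result of these papers.

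\medskip

Section~\ref{sect:setting} fixes the assumptions and draws their first consequences. Section~\ref{sect:tstrat} defines t-stratifications and proves the two statements above, and Section~\ref{sect:proof} deduces the theorem.

\section{The setting}
\label{sect:setting}

\subsection{Basic notation}

The valued field $K$ has valuation ring $\valring$, maximal ideal $\maxid$, and residue field $k$ of characteristic $0$. For tuples $u,v$ of any lengths, we write
\[
u\prec v\quad:\Longleftrightarrow\quad u=0\ \text{ or }\ |u|<|v|.
\]
A sum of terms $\prec v$ is again $\prec v$. The \emph{leading term map} $\rv\colon K^n\to\RV^{(n)}$ is the quotient map of the equivalence relation $u-v\prec v$, and $\RV:=\RV^{(1)}$. Thus a risometry is a bijection preserving $\rv$ of differences.

A \emph{size} is one of the additive groups $a\valring$, $a\maxid$ (for $a\in K^\times$) or $K$. A \emph{ball of size $I$} in $K^n$ is a coset of $I^n$. These are the open and closed balls together with $K^n$ itself. The one-point space $K^0$ also counts as a ball. A \emph{box} is a product of balls in $K$, possibly of different sizes.

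Since $\mathbb{Q}\subseteq\valring$, a ball contains the barycenter of each of its finite non-empty subsets. If $D_1,D_2\subseteq K^n$ are disjoint and each is a ball or a point, then $\rv(y_2-y_1)$ is the same for all $y_1\in D_1$ and $y_2\in D_2$.

\begin{lem}\label{lem:fin}
Let $C\subseteq K^m$ be finite and non-empty, and set $r(y):=\min_{a\in C}|y-a|$. The fibers of the map $y\mapsto\rv(y-C):=\{\rv(y-a)\mid a\in C\}$ are the points of $C$ and the balls $\{y'\mid |y'-y|<r(y)\}$ for $y\notin C$.
\end{lem}

\begin{proof}
If $|y'-y|<r(y)$, then $\rv(y'-a)=\rv(y-a)$ for all $a\in C$. Now let $y'\ne y$ and $|y'-y|\ge r(y)$. After scaling, $|y'-y|=1$. The finite non-empty set $R:=\res((y-C)\cap\valring^m)\subseteq k^m$ is determined by $\rv(y-C)$. The corresponding set for $y'$ is $R+\res(y'-y)$, which differs from $R$ because $k$ has characteristic $0$.
\end{proof}

\subsection{Model theoretic conventions}

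The language $\Lx$ expands the language of valued fields. Besides $K$, it has the \emph{auxiliary sorts} $\RV\eq$: the quotients of $\emptyset$-definable subsets of powers of $\RV$ by $\emptyset$-definable equivalence relations. They include the value group and the sets $\RV^{(n)}$, and they are closed under finite products and disjoint unions.

``Definable'' allows parameters. The letter $A$ denotes a finite subset of $K\cup\RV\eq$, and $Ax$ is $A$ together with the entries of $x$. We abbreviate ``$(A\cup\RV)$-definable'' to \emph{$A^+$-definable}. Every auxiliary element and every size is $\RV$-definable. We write $\code{Y}$ for a code (canonical parameter) of a definable set or map $Y$. The \emph{dimension} of a definable set $X\subseteq K^n$ is the largest $d$ such that some coordinate projection of $X$ to $K^d$ contains a ball.

Until the proof of Theorem~\ref{thm:main}, we assume that $K$ is $|\Lx|^+$-saturated. So a definable set of cardinality at most $|\Lx|$ is finite, and every cover of a definable set by $A$-definable sets has a finite subcover.

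\subsection{Requirements on the theory}

\begin{hyp}\label{hyp}
The following holds in every model of the theory of $K$, for all $A\subseteq K\cup\RV$.
\begin{enumerate}
\item Every definable subset of a power of $\RV$ is $\RV$-definable.
\item Every definable map $\RV\to K$ takes only finitely many values.
\item If $X\subseteq K$ is $A$-definable, then there is a finite $A$-definable set $C\subseteq K$ such that each ball avoiding $C$ lies in $X$ or in $K\setminus X$.
\item If $f\colon K\to K$ is $A$-definable, then there is an $A$-definable map $\rho\colon K\to\RV\eq$ such that for each fiber $F$ of $\rho$ containing a ball, $\rv\bigl(\frac{f(s')-f(s)}{s'-s}\bigr)$ is the same for all distinct $s,s'\in F$.
\end{enumerate}
\end{hyp}

The assumption of \cite[Theorem~4.12]{Hal} for $K^n$ is Hypothesis~2.21$_{n-1}$ of that paper. It contains (1)--(3), and for $n\ge2$ it contains (4), which is the Jacobian property in one variable. For $n=1$ we will not use (4). Note that by (2), the valuation is non-trivial.

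\begin{rem}\label{rem:code}
By (1) and compactness, definable sets of auxiliary elements have auxiliary codes, uniformly in definable families. Consequently every $A^+$-definable map $K^e\to\RV\eq$ is refined by (i.e., factors through) an $A$-definable one. Indeed, write it as $x\mapsto\rho(x,\eta_0)$, where $\rho$ is $A$-definable and $\eta_0$ is a tuple from $\RV$, and take $x\mapsto\code{\rho(x,\cdot)}$.
\end{rem}

\subsection{First consequences: independence, homogeneity and slopes}
\label{subsect:first}

Set $\hull{A}:=\acl(A)\cap K$.

\begin{lem}\label{lem:acl}
\begin{enumerate}
\item An element of $K$ lies in $\hull{A}$ iff it is $A^+$-definable, iff it is algebraic over $A\cup\RV$.
\item If $a,b\in K$ and $b\in\hull{Aa}\setminus\hull{A}$, then $a\in\hull{Ab}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:fin}, an element $b$ of a finite $A$-definable set $C$ is determined by the finite set $\rv(b-C)$, so it is $A^+$-definable. It remains to remove parameters from $\RV$, one at a time. Let $\xi\in\RV$ and let $C\subseteq K$ be finite and $A\xi$-definable. Each coefficient of $\prod_{a\in C}(T-a)$ is the value at $\xi$ of an $A$-definable map $\RV\to K$, so it lies in $\hull{A}$ by Hypothesis~\ref{hyp}~(2). Hence $C\subseteq\hull{A}$.

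(2) Write $b=f(a)$ for an $A^+$-definable $f$, apply Hypothesis~\ref{hyp}~(4), and let $F$ be the fiber containing $a$. It is $A^+$-definable. Since $b\notin\hull{A}$, the set $f(F)$ is infinite. So $F$ is infinite and contains a ball by Hypothesis~\ref{hyp}~(3). As $f$ is not constant on $F$, it is injective there, and $a\in\hull{Ab}$.
\end{proof}

Thus $\hull{\cdot}$ is a pregeometry on $K$. A tuple is \emph{independent over $A$} if no entry is algebraic over $A$ and the other entries. The \emph{rank} of a tuple is the maximal length of an independent subtuple (over $\emptyset$, unless stated otherwise). By saturation, every ball contains an independent point. Hence a definable set whose points all have rank at most $d$ has dimension at most $d$.

\begin{defn}
A set $Q\subseteq K^e$, not necessarily definable, is \emph{homogeneous over $A$} if every $A^+$-definable subset of $K^e$ contains $Q$ or is disjoint from it. For $A=\emptyset$ we just say \emph{homogeneous}.
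\end{defn}

Equivalently, every $A^+$-definable map $K^e\to\RV\eq$ is constant on $Q$. By Remark~\ref{rem:code}, it suffices to test $A$-definable maps.

\begin{lem}\label{lem:hom}
A ball $B\subseteq K^e$ whose points are all independent over $A$ is homogeneous over $A$.
\end{lem}

\begin{proof}
Let $X$ be $A^+$-definable. It suffices to show that changing one coordinate of a point of $B$, within $B$, does not affect membership in $X$. Let $x$ be the tuple of the other coordinates. The free coordinate ranges over a ball disjoint from $\hull{Ax}$. The finite set which Hypothesis~\ref{hyp}~(3) associates to the slice of $X$ over $x$ lies in $\hull{Ax}$ by Lemma~\ref{lem:acl}~(1), so this ball avoids it.
\end{proof}

\begin{defn}
A map $f\colon K^e\to K$ \emph{has slopes} $z_1,\dots,z_e\in K$ on a set $Q\subseteq K^e$ if, whenever $x$ and $x'$ lie in a common box contained in $Q$,
\begin{equation}\label{eq:slopes}
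f(x')-f(x)=\sum_{i=1}^e z_i(1+\epsilon_i)(x_i'-x_i)\qquad\text{for some }\epsilon_1,\dots,\epsilon_e\in\maxid.
\end{equation}
A map to $K^m$ has slopes if each of its coordinates does; they then form a matrix.
\end{defn}

\begin{lem}\label{lem:slopes}
Let $f\colon K^e\to K^m$ be $A^+$-definable.
\begin{enumerate}
\item There is an $A$-definable map $\rho\colon K^e\to\RV\eq$ such that $f$ has slopes on each fiber of $\rho$. In particular, $f$ has slopes on every set homogeneous over $A$.
\item Suppose that $f$ has slopes on a box whose $i$-th side has size $I$, and that it maps this box into a ball of size $J$. Then each slope $z$ in the $i$-th variable satisfies $|z|\le1$ if $J=I\ne K$, and $|z|<1$ if $J\subsetneq I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $m=1$. Apply Hypothesis~\ref{hyp}~(4) to the $i$-th variable, with the others as parameters. By compactness we get an $A^+$-definable map $\rho_i\colon K^e\to\RV\eq$ with the following property: if $\rho_i$ is constant on a one-dimensional ball parallel to the $i$-th axis, then all difference quotients of $f$ on that ball have the same leading term. Let $\xi_i(x)$ be this leading term if $x$ lies on such a ball, and $0$ otherwise. (Two such balls through $x$ are nested, so this is well defined.) On a fiber of $(\rho_i,\xi_i)_i$, choose $z_i$ with $\rv(z_i)=\xi_i$. Passing from $x$ to $x'$ one coordinate at a time gives \eqref{eq:slopes}. Finally, apply Remark~\ref{rem:code}.

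(2) Varying only the $i$-th coordinate in \eqref{eq:slopes} shows that $zI\subseteq J$.
\end{proof}

\section{t-stratifications}
\label{sect:tstrat}

\subsection{Translatability and t-stratifications}

We recall \cite[Definitions~3.1 and~3.12]{Hal}. Sets are identified with their characteristic functions, and a tuple of maps to $\RV\eq$ is regarded as a single map.

\begin{defn}
Let $B_0\subseteq K^n$ be a ball and let $\chi\colon B_0\to\RV\eq$ be definable.
\begin{enumerate}
\item The map $\chi$ is \emph{$d$-translatable} on a ball $B\subseteq B_0$ if there are a $d$-dimensional subspace $V\subseteq K^n$ and a definable risometry $\phi\colon B\to B$ such that $\chi(\phi(b))=\chi(\phi(b'))$ for all $b,b'\in B$ with $b'-b\in V$. One calls $\phi$ a \emph{straightener}.
\item A \emph{t-stratification of $B_0$ reflecting $\chi$} is a partition of $B_0$ into definable sets $S_0,\dots,S_n$ such that for each $d$, we have $\dim S_d\le d$, and $((S_i)_i,\chi)$ is $d$-translatable on every ball contained in $S_{\ge d}:=S_d\cup\dots\cup S_n$.
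\end{enumerate}
\end{defn}

\subsection{Every ball contains a graph}

The control over parameters in the next proposition will later allow us to treat infinitely many balls at once, although we have no definable choice in $\RV$.

\begin{prop}\label{prop:graph}
Let $B\subseteq K^n$ be a ball and let $A$ be given. After permuting coordinates, we can write $B=P\times E\subseteq K^e\times K^{n-e}$ for some $0\le e\le n$, where
\begin{enumerate}
\item $P$ is homogeneous over $A$;
\item there is an $A^+$-definable map $h\colon K^e\to K^{n-e}$ with $h(P)\subseteq E$.
\end{enumerate}
Moreover, $h$ can be chosen $A\zeta$-definable for an auxiliary element $\zeta$ which is definable over $A$ and $\code{B}$.
\end{prop}

\begin{proof}
We prove (1) and (2) by induction on $n$. If all points of $B$ are independent over $A$, take $P=B$ and use Lemma~\ref{lem:hom}. Otherwise, among all subtuples of points of $B$ which are dependent over $A$, choose one of minimal length, say $b=(b_1,\dots,b_\ell)$. Let $L=L_1\times\dots\times L_\ell$ be the corresponding projection of $B$. An index $\hj$ will mean that the $j$-th coordinate is omitted. For each $j\le\ell$, minimality and Lemma~\ref{lem:hom} show that $L_\hj$ is homogeneous over $A$. By Lemma~\ref{lem:acl}, we have $b_j=g_j(b_\hj)$ for some $A^+$-definable $g_j\colon K^{\ell-1}\to K$.

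\smallskip
\textbf{Claim.} There is a $j\le\ell$ with $g_j(L_\hj)\subseteq L_j$.

\emph{Proof of the claim.} Let $z_1,\dots,z_{\ell-1}$ be slopes of $g_\ell$ on $L_{\hat\ell}$, set $z_\ell:=-1$, and choose $j$ with $|z_j|$ maximal. Let $u_i$ (for $i\ne j$) be slopes of $g_j$ on $L_\hj$. Since $g_j(b_\hj)\in L_j$ and all $L_i$ have the same size, it suffices to show that $|u_i|\le1$.

Add some $s\ne0$ to the $i$-th coordinate of $b$, and adjust the $j$-th coordinate to get a point $p$ on the graph of $g_j$. For small $s$ we have $|p_j-b_j|=|u_is|$ and $p\in L$. By homogeneity, the whole graph of $g_j$ over $L_\hj$ lies on the graph of $g_\ell$, because its point $b$ does. So we can apply \eqref{eq:slopes} for $g_\ell$ to $b$ and $p$. As only their $i$-th and $j$-th coordinates differ, we get $|z_is|=|z_j|\,|p_j-b_j|$. Hence $|u_i|=|z_i/z_j|\le1$, which proves the claim.

\smallskip
Now apply the induction hypothesis to $B_\hj$, obtaining $P$ and a map $h_1$. For $x\in P$, the point $(x,h_1(x))$ lies in $B_\hj$, and $g_j$ supplies a $j$-th coordinate completing it to a point of $B$. This defines $h$.

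For the last assertion, embed $h$ in an $A$-definable family of maps $h_\eta\colon K^e\to K^{n-e}$, indexed by tuples $\eta$ from $\RV$. The non-empty set $Y:=\{\eta\mid h_\eta(P)\subseteq E\}$ is definable over $A$ and $\code{B}$; let $\zeta:=\code{Y}$. For each $x$, the definable set $\{h_\eta(x)\mid\eta\in Y\}$ lies in $\hull{Ax}^{n-e}$, so it is finite, of bounded cardinality by saturation. Replace $h(x)$ by the barycenter of this set.
\end{proof}

\subsection{Trivializing families by risometries}

We now regard a definable map $\chi\colon K^e\times K^m\to\RV\eq$, where $e\ge1$, as a family of maps on $K^m$. For $h\colon K^e\to K^m$, we set
\[
\chi^h(x,w):=\chi(x,h(x)+w).
\]

\begin{defn}\label{defn:triv}
Let $\alpha=(\alpha_{x,x'})_{x,x'\in K^e}$ be a definable family of maps $K^m\to K^m$, let $Q\subseteq K^e$ be any set, and let $I$ be a size. We say that $\alpha$ \emph{trivializes $\chi$ on $Q\times I^m$} if for all $x,x',x''\in Q$ and $y\in I^m$:
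\begin{itemize}
\item[(T1)] $\alpha_{x,x'}(y)\in I^m$ and $\chi(x',\alpha_{x,x'}(y))=\chi(x,y)$;
\item[(T2)] $\alpha_{x',x''}(\alpha_{x,x'}(y))=\alpha_{x,x''}(y)$;
\item[(T3)] $\alpha_{x,x'}(y)-y\prec x'-x$;
\item[(T4)] $\alpha_{x,x'}$ preserves $\rv$ of differences on $I^m$.
\end{itemize}
A \emph{trivialization} of $\chi$ is a pair $(\rho,\alpha)$, where $\rho\colon K^e\to\RV\eq$ is definable, with the following property: whenever $Q$ is a union of balls of one size $I$ and $\rho$ is constant on $Q$, the family $\alpha$ trivializes $\chi$ on $Q\times I^m$.
\end{defn}

By (T3), $\alpha_{x,x}$ is the identity on $I^m$, so by (T2) each $\alpha_{x,x'}$ is a bijection of $I^m$. Being a trivialization is a first order property, since it suffices to test unions of three balls. It is preserved when $\rho$ is refined.

\begin{lem}\label{lem:four}
Suppose that $\alpha$ trivializes $\chi$ on $Q\times I^m$. For $i=1,2$, let $x_i,x_i'\in Q$, $w_i\in I^m$ and $w_i':=\alpha_{x_i,x_i'}(w_i)$. Then
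\[
(w_2'-w_1')-(w_2-w_1)\prec(w_2-w_1,\;x_2-x_1,\;x_2'-x_1').
\]
\end{lem}

\begin{proof}
Set $u:=\alpha_{x_2,x_1}(w_2)$ and $u':=\alpha_{x_1,x_1'}(u)=\alpha_{x_2',x_1'}(w_2')$. By (T3), we have $u-w_2\prec x_2-x_1$ and $w_2'-u'\prec x_2'-x_1'$. By (T4), we have $(u'-w_1')-(u-w_1)\prec u-w_1$, where $|u-w_1|\le|(w_2-w_1,x_2-x_1)|$. Add these three relations.
\end{proof}

\begin{prop}\label{prop:triv}
Every $A$-definable map $\chi\colon K^e\times K^m\to\RV\eq$ has an $A$-definable trivialization.
\end{prop}

The idea is to cut each fiber into finitely many points and the maximal balls avoiding them. On each of these balls, Proposition~\ref{prop:graph} lets us move at least one coordinate from the fiber to the base, so that induction applies.

\begin{proof}
We use induction on $m$, for all $e$ and $A$ simultaneously. For $m=0$, take $\rho=\chi$. Let $m\ge1$. We write the proof for $A=\emptyset$; in general, add $A$ to every parameter set.

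\smallskip
\textbf{Step 1: Charts.}
A \emph{chart} consists of
\begin{itemize}
\item a splitting of the coordinates of $K^m$ into two groups, $y=(t,y^*)\in K^d\times K^{m-d}$, with $d\ge1$;
\item a definable map $h\colon K^{e+d}\to K^{m-d}$;
\item a trivialization $(\tilde\rho,\tilde\alpha)$ of $\chi^h\colon K^{e+d}\times K^{m-d}\to\RV\eq$ such that $h$ has slopes on each fiber of $\tilde\rho$.
\end{itemize}
Let $x\in K^e$, and let $D\subseteq K^m$ be a ball, written as $P\times E$ according to the splitting. The chart \emph{fits} $(x,D)$ if $\tilde\rho$ is constant on $\{x\}\times P$ and $h(\{x\}\times P)\subseteq E$. Being a chart and fitting $(x,D)$ are first order properties.

Suppose that $D$ is disjoint from $\hull{x}^m$. Proposition~\ref{prop:graph}, applied over $x$, gives a splitting $D=P\times E$ with $P\subseteq K^d$ homogeneous over $x$, an auxiliary element $\zeta$ definable over $x$ and $\code{D}$, and a $\zeta$-definable map $h$ with $h(\{x\}\times P)\subseteq E$. We have $d\ge1$, since otherwise $h(x)\in D\cap\hull{x}^m$. The induction hypothesis and Lemma~\ref{lem:slopes}~(1) complete this to a $\zeta$-definable chart. It fits $(x,D)$ by homogeneity of $P$.

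So every pair $(x,D)$ satisfies a $\emptyset$-definable condition of one of two kinds:
\begin{itemize}
\item $D$ meets $C_x$, for a certain $\emptyset$-definable family of finite sets $C_x\subseteq K^m$;
\item in a certain $\emptyset$-definable family, the member with index $\zeta(x,\code{D})$ is a chart fitting $(x,D)$, for a certain $\emptyset$-definable map $\zeta$ to $\RV\eq$.
\end{itemize}
By saturation, finitely many of these conditions suffice. Take the union of the finite sets which occur, and add the point $0$. Among the conditions of the second kind, always use the first that holds, and include its number in the index. We obtain a $\emptyset$-definable family of finite sets $C_x\ni0$, and a $\emptyset$-definable rule which assigns to each $(x,D)$ with $D\cap C_x=\emptyset$ the auxiliary index of a chart fitting it.

\smallskip
\textbf{Step 2: Definition of $\alpha$.}
For an auxiliary element $\theta$, set
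\[
D_{x,\theta}:=\{y\in K^m\mid\code{\rv(y-C_x)}=\theta\}.
\]
We call the non-empty sets $D_{x,\theta}$ the \emph{cells} over $x$. By Lemma~\ref{lem:fin}, they are the points of $C_x$ and the maximal balls avoiding $C_x$. Let $c_\theta(x)$ be the barycenter of those points of $C_x$ which are nearest to $D_{x,\theta}$; if $D_{x,\theta}$ is empty, set $c_\theta(x):=0$.

Let $y\in D_{x,\theta}$. If this cell is a point, then $y=c_\theta(x)$, and we set $\alpha_{x,x'}(y):=c_\theta(x')$. Otherwise, take the chart assigned to $(x,D_{x,\theta})$, and let $\pi\colon K^m\to K^d$ be the projection to its $t$-coordinates. Write
\[
y=(t,h(p)+w),\qquad\text{where }p:=(x,t),
\]
and define
\begin{equation}\label{eq:alpha}
\begin{gathered}
t':=t+\pi\bigl(c_\theta(x')-c_\theta(x)\bigr),\qquad p':=(x',t'),\qquad w':=\tilde\alpha_{p,p'}(w),\\
\alpha_{x,x'}(y):=y':=(t',h(p')+w').
\end{gathered}
\end{equation}
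The family $\alpha$ is $\emptyset$-definable.

We will show that $\alpha$ trivializes $\chi$ on $Q\times I^m$ whenever $Q$ is homogeneous and is a union of balls of size $I$. This suffices. Indeed, if no $\emptyset$-definable $\rho$ made $(\rho,\alpha)$ a trivialization, then each such $\rho$ would be constant on some union of three balls of equal size over which $\alpha$ fails. Finitely many $\rho$ can be combined into one, so by saturation a single such union would serve for all $\rho$, and it would be homogeneous.

\smallskip
\textbf{Step 3: How a cell varies with $x$.}
Fix such $Q$ and $I$. We will repeatedly use that an auxiliary element which is an $\RV$-definable function of $x$ is the same for all $x\in Q$.

Since $0\in C_x$, the ball $I^m$ is a union of cells over $x$. Fix $\theta$ such that $D_x:=D_{x,\theta}$ is a cell in $I^m$ for one, and hence every, $x\in Q$. Write $c:=c_\theta$. The points of $C_x$ nearest to $D_x$ are at least as near as $0$, so $c(Q)\subseteq I^m$. We claim that
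\begin{equation}\label{eq:c}
c(x')-c(x)\prec x'-x\qquad\text{for all }x,x'\in Q.
\end{equation}
This is clear if $x'-x\notin I^e$. Otherwise $x$ and $x'$ lie in a ball of size $I$ inside $Q$. As $\rv\circ\, c$ is constant on $Q$, either $c$ vanishes on $Q$, or $c(Q)$ lies in a ball of size strictly smaller than $I$. So the slopes of $c$ have norm less than $1$ by Lemma~\ref{lem:slopes}, and \eqref{eq:c} follows.

If the cells $D_x$ are points, then (T1)--(T3) hold on them: $\chi(x,c(x))$ is constant on $Q$, (T2) is obvious, and (T3) is \eqref{eq:c}. So suppose that they are balls.

The distance $r$ from $D_x$ to $C_x$ and the chart assigned to $(x,D_x)$ do not depend on $x\in Q$. Write $D_x=P_x\times E_x$ accordingly, and set
\[
J:=\{s\in K\mid|s|<r\},\qquad\bar J:=\{s\in K\mid|s|\le r\}.
\]
Then $D_x$ has size $J$, and $J\subsetneq\bar J\subseteq I$ because $0\in C_x$. The ball $D_x-c(x)$ lies in $\bar J^m$, so it is $J^m$ or a fiber of $\rv$. It is therefore $\RV$-definable, and hence independent of $x\in Q$:
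\begin{equation}\label{eq:D}
D_{x'}=D_x+c(x')-c(x).
\end{equation}
By \eqref{eq:c}, this gives $D_{x'}=D_x$ whenever $|x'-x|\le r$. Thus
\[
\tilde Q:=\{(x,t)\mid x\in Q,\ t\in P_x\}
\]
is the union of the boxes $R_x:=(x+\bar J^e)\times P_x$ for $x\in Q$, and $h(R_x)\subseteq E_x$. In particular, $\tilde Q$ is a union of balls of size $J$.

The map $\tilde\rho$ is constant on each $\{x\}\times P_x$, with a value which is an $\RV$-definable function of $x$. So it is constant on $\tilde Q$. This has two consequences. First,
\begin{equation}\label{eq:ind}
\tilde\alpha\text{ trivializes }\chi^h\text{ on }\tilde Q\times J^{m-d}.
\end{equation}
Second, $h$ has slopes on $\tilde Q$. By Lemma~\ref{lem:slopes}~(2) applied to $R_x$, they have norm less than $1$ in the $x$-variables and at most $1$ in the $t$-variables. Hence there is one matrix $M$ over $\valring$ such that for every $x\in Q$ and all $p_1,p_2\in R_x$, with $t$-parts $t_1,t_2$,
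\begin{equation}\label{eq:h}
h(p_2)-h(p_1)-M(t_2-t_1)\prec p_2-p_1.
\end{equation}

\smallskip
\textbf{Step 4: Verification.}
Let $x,x'\in Q$ and $y\in D_x$, and use the notation of \eqref{eq:alpha}. We have $p\in\tilde Q$ and $w\in J^{m-d}$. By \eqref{eq:D}, also $p'\in\tilde Q$. So $w'\in J^{m-d}$ by \eqref{eq:ind}, and $y'\in D_{x'}$.

(T1) By \eqref{eq:ind}, $\chi(x',y')=\chi^h(p',w')=\chi^h(p,w)=\chi(x,y)$.

(T2) The same chart is used over $x'$ as over $x$. The translations $t\mapsto t'$ are compatible with composition, and so are the maps $\tilde\alpha_{p,p'}$.

(T3) If $|x'-x|\ge r$, then $y'-y\in c(x')-c(x)+J^m$ by \eqref{eq:D}, and \eqref{eq:c} gives $y'-y\prec x'-x$. If $|x'-x|<r$, then $p,p'\in R_x$. By \eqref{eq:c} we have $t'-t\prec x'-x$, and so $|p'-p|=|x'-x|$. Now \eqref{eq:h} gives $h(p')-h(p)\prec x'-x$, and \eqref{eq:ind} gives $w'-w\prec x'-x$.

(T4) Let $y_1,y_2\in D_x$, and attach the indices $1,2$ to the notation of \eqref{eq:alpha}. Then $p_2'-p_1'=p_2-p_1=(0,t_2-t_1)$, and \eqref{eq:h} shows that $|y_2-y_1|=|(t_2-t_1,w_2-w_1)|$. The $t$-part of $(y_2'-y_1')-(y_2-y_1)$ is zero, and its other part is
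\[
\bigl[(h(p_2')-h(p_1'))-(h(p_2)-h(p_1))\bigr]+\bigl[(w_2'-w_1')-(w_2-w_1)\bigr].
\]
Both brackets are $\prec y_2-y_1$: the first by \eqref{eq:h} on $R_{x'}$ and on $R_x$, the second by \eqref{eq:ind} and Lemma~\ref{lem:four}.

It remains to check (T4) for points $y_1,y_2$ in different cells $D_{x,\theta_1},D_{x,\theta_2}\subseteq I^m$, each of which may be a point or a ball. Then $\rv(y_2-y_1)$ depends only on the two cells. It is thus an $\RV$-definable function of $x$, and so it is constant on $Q$. Since $\alpha_{x,x'}$ maps $D_{x,\theta_i}$ into $D_{x',\theta_i}$, we are done.
\end{proof}

\section{Proof of the existence of t-stratifications}
\label{sect:proof}

We first straighten on a single ball, then use compactness to treat all balls, and finally assemble the strata.

\subsection{Translatability on balls}

In this subsection, $\chi\colon K^n\to\RV\eq$ is $\emptyset$-definable.

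\begin{lem}\label{lem:ball}
Let $B=P\times E\subseteq K^e\times K^{n-e}$ and $h$ be as in Proposition~\ref{prop:graph}, for $A=\emptyset$. Then $\chi$ is $e$-translatable on $B$.
\end{lem}

\begin{proof}
We may assume $e\ge1$. Let $I$ be the size of $B$. Since $P$ is homogeneous, $I\ne K$, and Lemma~\ref{lem:slopes} gives a matrix $M$ over $\valring$ with
\begin{equation}\label{eq:hM}
h(x_2)-h(x_1)-M(x_2-x_1)\prec x_2-x_1\qquad\text{for }x_1,x_2\in P.
\end{equation}
By Proposition~\ref{prop:triv}, $\chi^h$ has an $\RV$-definable trivialization $(\rho,\alpha)$. As $\rho$ is constant on $P$, the family $\alpha$ trivializes $\chi^h$ on $P\times I^{n-e}$.

Fix $x_0\in P$ and set $\lambda(x):=h(x_0)+M(x-x_0)$. Both $\lambda$ and $h$ map $P$ into $E$, so
\[
\phi(x,\lambda(x)+w):=(x,\,h(x)+\alpha_{x_0,x}(w))\qquad(x\in P,\ w\in I^{n-e})
\]
is a definable bijection of $B$. Two points $(x_i,\lambda(x_i)+w_i)$ have distance $|(x_2-x_1,w_2-w_1)|$, so \eqref{eq:hM} and Lemma~\ref{lem:four} show that $\phi$ is a risometry. By (T1), $\chi(\phi(x,\lambda(x)+w))=\chi^h(x_0,w)$. Hence $\chi\circ\phi$ is invariant along the graph of $M$, which is a subspace of dimension $e$.
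\end{proof}

\begin{lem}\label{lem:Z}
Let $1\le d\le n$. There is a $\emptyset$-definable set $Z\subseteq K^n$, all of whose points have rank less than $d$, such that $\chi$ is $d$-translatable on every ball disjoint from $Z$. The straighteners can be defined by finitely many formulas, with varying parameters.
\end{lem}

\begin{proof}
Let $B$ be a ball, with $e$, $P$ and $h$ as in Lemma~\ref{lem:ball}. If $e\ge d$, then for some formula $\psi$, the ball $B$ satisfies the condition
\begin{itemize}
\item an instance of $\psi$ defines a straightener witnessing $d$-translatability of $\chi$ on $B$.
\end{itemize}
If $e<d$, pick $x\in P$. The point $(x,h(x))\in B$ is algebraic over $x$, so it lies in a $\emptyset$-definable set $Z'$ whose projection to $K^e$ has finite fibers. All points of $Z'$ have rank at most $e$, and $B$ satisfies the condition
\begin{itemize}
\item $B$ meets $Z'$.
\end{itemize}
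These conditions on $B$ are $\emptyset$-definable, so finitely many of them cover all balls. Let $Z$ be the union of the sets $Z'$ which occur.
\end{proof}

\subsection{The strata}

We now drop the assumption that $K$ is saturated.

\begin{thm}\label{thm:main}
Let $K$ be a Henselian valued field of equi-characteristic $0$ whose $\Lx$-theory satisfies Hypothesis~\ref{hyp}; if $n=1$, condition (4) may be omitted. Let $B_0\subseteq K^n$ be a $\emptyset$-definable ball and let $\chi\colon B_0\to\RV\eq$ be $\emptyset$-definable. Then $B_0$ has a $\emptyset$-definable t-stratification reflecting $\chi$.
\end{thm}

\begin{proof}
We may assume $B_0=K^n$: extend $\chi$ by a constant, and intersect the resulting strata with $B_0$. Suppose first that $K$ is $|\Lx|^+$-saturated.

Let $n=1$. Lemma~\ref{lem:hom}, whose proof does not use condition (4), shows that $\chi$ is constant on every ball disjoint from $\hull{\emptyset}$. By saturation, it is constant on every ball disjoint from some finite $\emptyset$-definable set $S_0$. Take $S_1:=K\setminus S_0$.

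Let $n\ge2$ and set $Z_n:=K^n$. For $d=n,\dots,1$ in turn, let $Z_{d-1}$ be the set which Lemma~\ref{lem:Z} gives for $d$ and the map
\[
\chi_d:=(\chi,Z_d,\dots,Z_n).
\]
Set $S_d:=Z_d\setminus(Z_0\cup\dots\cup Z_{d-1})$. These sets partition $K^n$. The points of $S_d$ have rank at most $d$, so $\dim S_d\le d$. If $d\ge1$, a ball $B\subseteq S_{\ge d}$ is disjoint from $Z_0,\dots,Z_{d-1}$. Hence $\chi_d$ is $d$-translatable on $B$, and the restriction of $((S_i)_i,\chi)$ to $B$ factors through $\chi_d$. So $((S_i)_i,\chi)$ is $d$-translatable on $B$. For $d=0$ there is nothing to check.

For general $K$, carry this out in an $|\Lx|^+$-saturated elementary extension. The strata are $\emptyset$-definable, and finitely many formulas define all the straighteners. So the conclusion is witnessed by a single first order sentence, which then also holds in $K$.
\end{proof}

To obtain Theorem~\ref{thm:intro} as stated, we only have to sharpen the bound on the dimension.

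\begin{cor}
Each non-empty stratum $S_d$ constructed above has dimension exactly $d$.
\end{cor}

\begin{proof}
This is clear if $n=1$ or $d=0$. Otherwise, we again take $K$ saturated. Let $b\in S_d$, and let $j\le d$ be maximal such that some ball $B\ni b$ lies in $S_{\ge j}$. Choose a straightener $\phi$ on $B$ for a $j$-dimensional space $V$, with all data defined over $A$. The map $\phi$ preserves ranks over $A$. So $\phi^{-1}(S_j\cap B)$ meets only finitely many cosets of $V$, as otherwise it would contain a point of rank greater than $j$. Thus $S_j\cap B$ is closed, and maximality forces $j=d$.

It follows that $S_d$ contains a definable injective image of a ball of $K^d$, and hence a point of rank $d$. Let $X\subseteq K^d$ be a coordinate projection of $S_d$ containing an independent point $x$. In the stratification of $K^d$ constructed for $X$, the point $x$ lies in the top stratum. By the previous paragraph, so does a ball around $x$. On this ball $X$ is $d$-translatable, so the ball is contained in $X$.
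\end{proof}

\section{An open question}

In \cite[Subsection~9.1]{Hal}, Halupczok asks for stratifications whose straighteners come quantitatively closer to translations on balls far from the smaller strata; see \cite{CH} for related results in algebraically closed fields. I do not know whether the present method gives this under Hypothesis~\ref{hyp}. One would need a quantitative form of (T3) and (T4). The argument above does not provide one when the distance between $x$ and $x'$ exceeds the radius $r$ of the cell, since $p$ and $p'$ then need not lie in a common box inside $\tilde Q$.

\end{document}
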